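\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Us}{U^{\#}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title[Special Moufang sets of characteristic $1$ mod $4$]{The abelian root groups conjecture for special Moufang sets of characteristic $p\equiv 1 \pmod 4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\MM$ be a special Moufang set and let $U$ be one of its root groups. A well known conjecture asserts that $U$ is abelian. It is known to hold when $U$ has exponent $2$ or $3$. We prove it when $U$ has any prime exponent $p\equiv 1\pmod 4$. More generally, $U$ is elementary abelian as soon as it is periodic and contains one element of such an order $p$. No local finiteness or chain condition is assumed. The proof is a study of the square of the $\mu$-map of an element $a$ of order $p$. The fixed subgroup of this automorphism of $U$ turns out to be the centralizer of $a$, and the automorphism inverts no non-trivial element of finite order.
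\end{abstract}

\maketitle

\section{The structures we are concerned with}

This paper is about Moufang sets, the Moufang buildings of rank one. We begin by saying what they are and what it means for one of them to be special.

\subsection{Moufang sets}

Moufang sets were introduced by Tits \cite{T}. The course of De Medts and Segev \cite{DS2} contains much more than the little we recall here.

A \emph{Moufang set} $\MM$ is a set $X$ with $|X|\geq 3$, together with a family $(U_x)_{x\in X}$ of groups of permutations of $X$, called \emph{root groups}, such that:
\begin{itemize}
\item[(M1)] $U_x$ fixes $x$ and acts sharply transitively on $X\setminus\{x\}$;
\item[(M2)] $U_x^\gamma=U_{x\gamma}$ for every $x\in X$ and every $\gamma$ in the group $G$ generated by the root groups.
\end{itemize}
Permutations act on the right and are denoted by Greek letters. In every group we put $g^h:=h^{-1}gh$.

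\subsubsection{The two multiplications}

We fix two points of $X$ and call them $1$ and $\infty$. The first one is usually called $0$, but our root groups are not known to be commutative and we shall write them multiplicatively.

For $a\neq\infty$ let $\rho_a$ be the element of $U_\infty$ that maps $1$ to $a$. For $a\neq 1$ let $\nu_a$ be the element of $U_1$ that maps $\infty$ to $a$. Put
\[ab:=a\rho_b\quad(a,b\neq\infty),\qquad\qquad a\circ b:=a\nu_b\quad(a,b\neq 1).\]
The first operation turns $U:=X\setminus\{\infty\}$ into a group isomorphic to $U_\infty$, with identity $1$. The second turns $X\setminus\{1\}$ into a group isomorphic to $U_1$, with identity $\infty$. The two groups have the same set $\Us:=X\setminus\{1,\infty\}$ of non-identity elements. We write $a^k$ for powers in $U$ and $a^{\circ k}$ for powers with respect to $\circ$.

\subsubsection{The Hua subgroup and the switches}

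The subgroup $H$ of $G$ fixing both $1$ and $\infty$ is the \emph{Hua subgroup}. By (M2) we have $\rho_a^\eta=\rho_{a\eta}$ and $\nu_a^\eta=\nu_{a\eta}$ for $\eta\in H$. Hence $H$ is a group of automorphisms of $U$.

We call \emph{switches} the elements of $G$ that interchange $1$ and $\infty$. If $\tau$ is a switch, then $\rho_a^\tau=\nu_{a\tau}$ and $\nu_a^\tau=\rho_{a\tau}$. Therefore
\begin{equation}\label{switch}
(ab)\tau=a\tau\circ b\tau,\qquad (a\circ b)\tau=(a\tau)(b\tau).
\end{equation}

\subsection{Special Moufang sets}

\begin{definition}
The Moufang set $\MM$ is \emph{special} if every $a\in\Us$ has the same inverse in the two groups, that is, $\nu_a^{-1}=\nu_{a^{-1}}$.
\end{definition}

By (\ref{switch}) this is equivalent to the usual requirement that $(a^{-1})\tau=(a\tau)^{-1}$ for all $a\in \Us$ and for one, hence every, switch $\tau$. We shall use this rule without comment.

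\subsubsection{The $\mu$-maps}

Let $\MM$ be special and $a\in\Us$. The \emph{$\mu$-map} of $a$ is
\[\mu_a:=\rho_a\nu_a^{-1}\rho_a.\]
Following the points $1$, $\infty$ and $a^{-1}$ through the three factors, we see that $\mu_a$ is a switch and that it maps $a^{-1}$ to $a$. So $a\mu_a=a^{-1}$, whence $\rho_a^{\mu_a}=\nu_a^{-1}$ and $\mu_a=\rho_a^{-1}\mu_a\nu_a^{-1}$. Thus
\begin{equation}\label{mu}
\mu_a=\nu_a^{-1}\rho_a\nu_a^{-1},\qquad a\mu_a=a^{-1},\qquad \mu_{a^{-1}}=\mu_a^{-1}.
\end{equation}
The two expressions for $\mu_a$ show that, for $\eta\in H$ and for a switch $\tau$,
\begin{equation}\label{conj}
\mu_a^\eta=\mu_{a\eta},\qquad \mu_a^\tau=\mu_{a\tau}^{-1}.
\end{equation}
By (\ref{switch}) and (\ref{mu}), the map $\mu_a$ is an isomorphism between our two groups that sends $a$ to its inverse. So $a$ has the same order in both groups, and we call it simply the \emph{order} of $a$. It follows that all switches preserve orders.

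\subsubsection{Some examples}

1. Let $K$ be a field and $X=K\cup\{\infty\}$, with the maximal unipotent subgroups of $\mathrm{PSL}(2,K)$ as root groups. Then $U$ is the additive group of $K$. In the notation of the field, $a\circ b=(1/a+1/b)^{-1}$ and $x\mu_a=-a^2/x$. This Moufang set is special.

2. More generally, every quadratic Jordan division algebra yields a special Moufang set, whose root groups are copies of the additive group of the algebra (De Medts and Weiss \cite{DW}).

3. The Moufang sets of the groups $\mathrm{PSU}(3,q)$, of the Suzuki groups and of the Ree groups in general have non-abelian root groups, and then they are not special.

\section{The question addressed in this paper}

In the examples above, being special goes together with having abelian root groups. Segev \cite{S2} proved one half of this in general: a Moufang set with abelian root groups is special, unless $G$ is sharply $2$-transitive. The other half is the \emph{abelian root groups conjecture}. It originates in Timmesfeld's theory of special rank one groups \cite{Tim}; see \cite{DS2}, \cite{S3} and \cite[Conjecture 1.4.10]{R}.

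\begin{conjecture}\label{RGC}
The root groups of a special Moufang set are abelian.
\end{conjecture}

The conjecture holds for finite Moufang sets; direct proofs are given in \cite{DS3} and \cite{S1}. In the infinite case there are three basic results. De Medts, Segev and Tent \cite{DST} proved that $U$ is abelian if and only if all $\mu$-maps are involutions. They also proved the following theorem, which we shall need.

\begin{theorem}[\cite{DST}]\label{involutions}
If a root group of a special Moufang set contains an involution, then it has exponent $2$.
\end{theorem}

The third result is due to Segev and Weiss \cite{SW}: unless $U$ has exponent $2$, it has no $H$-invariant subgroup other than $\{1\}$ and $U$. So a counterexample has perfect root groups. This disposes of exponent $3$, since groups of exponent $3$ are nilpotent. For further work on the conjecture see \cite{S3}.

For a large prime $p$, however, there exist infinite simple groups of exponent $p$, and irreducibility by itself does not exclude them. As far as I know, $2$ and $3$ are the only exponents for which the conjecture has been settled in the literature.

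In this paper we settle it for every prime exponent $p\equiv 1\pmod 4$. In fact it is enough that $U$ be periodic and that one of its elements have such an order. We do not prove the whole of Conjecture \ref{RGC}. Our method says nothing when $U$ has no element of prime order $p\equiv 1\pmod 4$, in particular when $U$ is torsion-free. When such an element exists but $U$ is not periodic, we obtain only the restrictions stated in Theorem \ref{main}.

The congruence enters as follows. If $a$ has order $p\equiv 1\pmod 4$, then $\mu_a^2$ has a square root in $H$ that fixes no element of $\Us$. This forces the fixed subgroup of $\mu_a^2$ to be abelian. The main work consists in showing that there is no room for the elements that $\mu_a^2$ inverts.

Sections \ref{identities} and \ref{fixed} are preparatory. Their content belongs to the theory developed in \cite{Tim}, \cite{DS1}, \cite{DST} and \cite{DS2}, and no novelty is claimed for it. We give the proofs, which are short. Thus the only external results we rely on are Theorem \ref{involutions} and Steinberg's presentation of $\SL(2,p)$. The main theorem is stated in Section \ref{mainsec}, where it is reduced to two propositions, proved in Sections \ref{proofA} and \ref{proofB}.

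\section{Identities, powers and images of $\SL(2,p)$}\label{identities}

From now on $\MM$ is a special Moufang set.

\begin{lemma}\label{basic}
Let $a,b\in\Us$ with $ab\neq 1$. Then
\begin{gather}
a\circ b=a\cdot\big((ab)\mu_a\big)=\big((ab)\mu_b^{-1}\big)\cdot b, \label{I}\\
a=(a\circ b)\cdot\big((b\mu_a)^{-1}\circ a\big), \label{II}\\
a^{-1}\mu_{ab}=b\cdot(a^{-1}\mu_b)\cdot ab. \label{T}
\end{gather}
\end{lemma}

\begin{proof}
We have $\nu_b=\rho_b\mu_b^{-1}\rho_b$. Evaluating at $a$ we get $a\circ b=((ab)\mu_b^{-1})\cdot b$. The same formula for the pair $(b^{-1},a^{-1})$ reads
\[b^{-1}\circ a^{-1}=\big((ab)^{-1}\mu_a\big)\cdot a^{-1}.\]
Taking inverses, which are the same in the two groups, we obtain the other half of (\ref{I}).

Since $(ab)\mu_a=a^{-1}\circ b\mu_a$, formula (\ref{II}) is a rewriting of the first equality of (\ref{I}).

Finally, (\ref{I}) for the pair $(ab,b^{-1})$ gives $ab\cdot(a\mu_{ab})=(a\mu_b)\cdot b^{-1}$. Solving for $a\mu_{ab}$ and inverting, we get (\ref{T}).
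\end{proof}

In the next lemma we agree that no prime divides an infinite order.

\begin{lemma}\label{powers}
Let $k\geq 1$ and $a\in \Us$. Suppose that $a^k\neq 1$ and that no prime smaller than $k$ divides the order of $a$. Then
\[(a^{\circ k})^k=a=(a^k)^{\circ k}.\]
\end{lemma}

\begin{proof}
By (\ref{switch}), the second equality for $a$ is equivalent to the first equality for $a\tau$, where $\tau$ is a switch. So for each $k$ it suffices to prove the first equality. We use induction on $k$, the case $k=1$ being trivial.

Let $a$ satisfy the hypotheses for $k+1$. Put $b:=a^k$, $d:=a^{\circ(k+1)}$ and $e:=a\circ b$. As $ab\neq 1$, we have $e\in\Us$. By induction $a=b^{\circ k}$. Hence $e=b^{\circ(k+1)}$ and $e^{\circ k}=d$. No prime $\leq k$ divides the order of $e$, so induction also gives $e=d^k$. On the other hand, by (\ref{I}),
\[e=a\cdot\big((a^{k+1})\mu_a\big)=a\cdot (a^{-1})^{\circ(k+1)}=ad^{-1}.\]
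Therefore $a=d^{k+1}$.
\end{proof}

\begin{corollary}\label{orders}
The following hold.
\begin{itemize}
\item[(1)] The order of an element of $\Us$ is prime or infinite.
\item[(2)] If $a$ has prime order $p$, then its centralizer $C_U(a)$ has exponent $p$.
\item[(3)] If $U$ has no involutions, then every element of $U$ has exactly one square root.
\item[(4)] Let $a$ have prime order $p$ and let $t\in\FF_p\setminus\{0\}$. Then $a^{\circ t}=a^{1/t}$, and $(a^t)\tau=(a\tau)^{1/t}$ for every switch $\tau$.
\end{itemize}
\end{corollary}

\begin{proof}
(1) Let $a$ have finite order $n$ and let $k$ be the least prime divisor of $n$. If $k<n$, then by Lemma \ref{powers} the element $a$ is a power of $a^{\circ k}$. This is absurd, since $a^{\circ k}$ has order $n/k$.

(2) Let $x$ commute with $a$ and suppose that $x^p\neq1$. If $x$ had finite order, then by (1) that order would be a prime $\ell\neq p$, and $xa$ would have order $\ell p$, against (1). So $x$ and $xa$ have infinite order. They have the same $p$-th power, and Lemma \ref{powers} gives $x=(x^p)^{\circ p}=xa$, a contradiction.

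(3) This is the case $k=2$ of the lemma.

(4) The element $a^{\circ t}$ has order $p$ and its $t$-th power is $a$. This proves the first claim. The second follows from the first and (\ref{switch}).
\end{proof}

\begin{lemma}\label{SL2}
Let $a$ have prime order $p$. There is a homomorphism $\SL(2,p)\to G$ such that, for every $t\in\FF_p\setminus\{0\}$,
\[\begin{pmatrix}0&t\\-1/t&0\end{pmatrix}\longmapsto \mu_{a^t}.\]
In particular $\mu_a^4=1$.
\end{lemma}

\begin{proof}
By Steinberg \cite[Chapter 6]{St}, the group $\SL(2,p)$ is presented by its upper and lower unitriangular matrices $x_+(t)$ and $x_-(t)$, subject to additivity in $t$ and to the relations
\[w_\pm(t)\,x_\pm(s)\,w_\pm(t)^{-1}=x_\mp(-s/t^2),\qquad\text{where } w_\pm(t):=x_\pm(t)\,x_\mp(-1/t)\,x_\pm(t).\]
We send $x_+(t)$ to $\rho_a^t=\rho_{a^t}$ and $x_-(t)$ to $\nu_a^t$. For $t\neq 0$ the latter is $\nu_{a^{1/t}}$, by Corollary \ref{orders}(4). So $w_+(t)$ and $w_-(-1/t)$ are both sent to $\mu_{a^t}$, by (\ref{mu}).

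Conjugation by $\mu_{a^t}^{\pm1}$ maps $\rho_{a^t}$ to $\nu_{a^t}^{-1}$ and $\nu_{a^t}$ to $\rho_{a^t}^{-1}$. Taking powers, we see that all the relations are satisfied.
\end{proof}

\section{The fixed points of a $\mu$-map and of its square}\label{fixed}

For the rest of the paper we assume that $U$ contains an element of prime order $p\equiv 1\pmod 4$, and we fix $i\in\FF_p$ with $i^2=-1$. By Theorem \ref{involutions} the group $U$ has no involutions. So square roots exist and are unique in $U$, and Lemma \ref{roots} of the Appendix applies to $U$.

\subsection{The points inverted or fixed by $\mu_a$}

\begin{lemma}\label{inverted}
Let $a,b\in\Us$. If $b\mu_a=b^{-1}$, then $b=a^{\pm1}$.
\end{lemma}

\begin{proof}
Suppose first that we also have $a\mu_b=a^{-1}$, and assume $b\neq a^{\pm1}$. By (\ref{II}),
\[a=(a\circ b)(b\circ a),\qquad b=(b\circ a)(a\circ b).\]
So $a$ is conjugate to $b$ in $U$. The pair $(a,b^{-1})$ satisfies the same hypotheses, so $a$ is conjugate to $b^{-1}$ as well. This contradicts Lemma \ref{roots}(2), and the lemma holds in this case. In particular, for any $a,c\in\Us$,
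\begin{equation}\label{inj}
\mu_a=\mu_c\ \Longrightarrow\ c=a^{\pm1}.
\end{equation}

We turn to the general case, again assuming $b\neq a^{\pm 1}$. By (\ref{conj}) we have $\mu_b^{\mu_a}=\mu_{b^{-1}}^{-1}=\mu_b$. Hence $\mu_a=\mu_a^{\mu_b}=\mu_{(a\mu_b)^{-1}}$, and $a\mu_b=a^{\pm1}$ by (\ref{inj}). The first part of the proof leaves only the possibility $a\mu_b=a$. Now (\ref{II}), applied to the pairs $(a,b)$, $(a^{-1},b)$, $(b,a)$ and $(b,a^{-1})$, gives
\begin{align*}
a&=(a\circ b)(b\circ a), & a^{-1}&=(a^{-1}\circ b)(b\circ a^{-1}),\\
b&=(b\circ a)(a^{-1}\circ b), & b&=(b\circ a^{-1})(a\circ b).
\end{align*}
Multiplying the first two equations and using the third, we get $1=(a\circ b)\,b\,(b\circ a^{-1})$. By the fourth equation $b=b^{-1}$, a contradiction.
\end{proof}

\begin{lemma}\label{twofixed}
If $a$ has order $p$, then $\mu_a$ fixes at most two points of $X$.
\end{lemma}

\begin{proof}
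Let $x\mu_a=x$. Then $x\in\Us$ and $x\neq a^{-1}$. By (\ref{T}),
\[x^{-1}\mu_{xa}=a\cdot x^{-1}\cdot xa=a^2.\]
Since switches preserve orders, $x$ has order $p$. By Corollary \ref{orders}(4) we have $(x^i)\mu_a=x^{1/i}=(x^i)^{-1}$. Lemma \ref{inverted} now gives $x^i=a^{\pm1}$.
\end{proof}

\subsection{The subgroups $C_a$}

For $a$ of order $p$ we put
\[\zeta_a:=\mu_a^2,\qquad \eta_a:=\mu_a^{-1}\mu_{a^i},\qquad C_a:=\{x\in U\mid x\zeta_a=x\}.\]
Both $\zeta_a$ and $\eta_a$ belong to $H$, and $C_a$ is a subgroup of $U$ containing $a$. Under the homomorphism of Lemma \ref{SL2}, the maps $\zeta_a$ and $\eta_a$ are the images of $-I$ and $\mathrm{diag}(-i,i)$. Consequently $\zeta_a$ commutes with every $\mu_{a^t}$, and
\begin{equation}\label{zeta}
\zeta_a^2=1,\qquad \eta_a^2=\zeta_a,\qquad \mu_{a^t}^{-1}=\mu_{a^t}\zeta_a.
\end{equation}

\begin{lemma}\label{Ca}
Let $a$ have order $p$.
\begin{itemize}
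\item[(1)] The automorphism $\eta_a$ inverts every element of $C_a$.
\item[(2)] The group $C_a$ is an elementary abelian $p$-group.
\item[(3)] If $1\neq b\in C_a$, then $C_b=C_a$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) The matrices that represent $\mu_a$ and $\eta_a$ both have the eigenvalues $i$ and $-i$, so they are conjugate in $\SL(2,p)$. By Lemma \ref{twofixed}, the map $\eta_a$ fixes no point other than $1$ and $\infty$. It normalizes $C_a$, and its square is trivial on $C_a$. By Lemma \ref{roots} it inverts $C_a$, and $C_a$ is abelian.

(2) For $1\neq b\in C_a$ the map $\mu_b$ commutes with $\zeta_a$, by (\ref{conj}). Hence it permutes $C_a\setminus\{1\}$. If $b\neq a^{-1}$, then (\ref{T}) is an equation in the abelian group $C_a$. It expresses $b^2$ as a product of three elements of order $p$. So $b^p=1$.

(3) By (\ref{switch}), applied with $\tau=\mu_a$, any two elements of $C_a\setminus\{1\}$ also commute with respect to $\circ$. Let $y\in C_a\setminus\{1,b\}$ and write $y=bx=xb$. By (\ref{I}),
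\[b\cdot(y\mu_b)=b\circ x=x\circ b=(y\mu_b^{-1})\cdot b.\]
Hence $y\mu_b=y\mu_b^{-1}$, that is, $y\in C_b$. Thus $C_a\subseteq C_b$. In particular $a\in C_b$, and the reverse inclusion follows by symmetry.
\end{proof}

\section{The main theorem}\label{mainsec}

Let $a$ have order $p$. If $\zeta_a=1$, then $U=C_a$ is abelian. Otherwise $\zeta_a$ inverts some element of $\Us$, by Lemma \ref{roots}(3). The next two propositions restrict such elements. They will be proved in Sections \ref{proofA} and \ref{proofB} respectively.

\begin{proposition}\label{A}
If $a$ has order $p$, then $\zeta_a$ inverts no element of order $p$.
\end{proposition}

\begin{corollary}\label{centralizer}
If $a$ has order $p$ and $1\neq d\in C_a$, then $C_U(d)=C_a$.
\end{corollary}

\begin{proof}
As $C_a$ is abelian, $C_a\subseteq C_U(d)$. The group $C_U(d)$ is $\zeta_a$-invariant and has exponent $p$, by Corollary \ref{orders}(2). By Proposition \ref{A} and Lemma \ref{roots}(3), the automorphism $\zeta_a$ acts trivially on it.
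\end{proof}

\begin{proposition}\label{B}
If $a$ has order $p$ and $\zeta_a$ inverts $x\in\Us$, then $\mu_x^4\neq1$.
\end{proposition}

Granting these propositions, we obtain our main result.

\begin{theorem}\label{main}
Let $U$ be a root group of a special Moufang set and let $a\in U$ have prime order $p\equiv 1\pmod 4$. Then:
\begin{itemize}
\item[(1)] the centralizer $C_U(a)$ is an elementary abelian $p$-group and coincides with the fixed subgroup of $\mu_a^2$;
\item[(2)] every right coset of $C_U(a)$ other than $C_U(a)$ itself contains an element $x$ of infinite order such that $\mu_x^4\neq 1$.
\end{itemize}
In particular, if $U$ is periodic, or if $\mu_x^4=1$ for every $x\in\Us$, then $U$ is an elementary abelian $p$-group.
\end{theorem}

\begin{proof}
Claim (1) follows from Lemma \ref{Ca} and Corollary \ref{centralizer}. By Lemma \ref{roots}(3), every right coset of $C_a$ other than $C_a$ contains an element $x\neq1$ inverted by $\zeta_a$. By Proposition \ref{B} we have $\mu_x^4\neq1$. By Corollary \ref{orders}(1) and Lemma \ref{SL2}, the order of $x$ is infinite. The last statement follows from (1) and (2).
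\end{proof}

\begin{corollary}
Conjecture \ref{RGC} holds for all special Moufang sets whose root groups have prime exponent $p\equiv 1\pmod 4$.
\end{corollary}

\section{Proof of Proposition \ref{A}}\label{proofA}

For two elements $a$ and $x$ of order $p$, we write $a\perp x$ if $x\zeta_a=x^{-1}$. We must show that this never happens. We shall prove that the relation $\perp$ is symmetric, then that related elements commute, and finally that this is incompatible with (\ref{T}).

\subsection{The relation $\perp$ is symmetric}

\begin{lemma}\label{sym}
Let $a\perp x$. Then $x\perp a$ and $C_a\cap C_x=\{1\}$. Moreover $\zeta_a$ inverts every element of $C_x$, and $\eta_a$ normalizes $C_x$.
\end{lemma}

\begin{proof}
By (\ref{conj}) and (\ref{zeta}), conjugation by $\zeta_a$ maps $\mu_{x^t}$ to $\mu_{x^t}^{-1}=\mu_{x^t}\zeta_x$. Therefore
\begin{equation}\label{commute}
\zeta_a\ \text{commutes with}\ \zeta_x\ \text{and with}\ \eta_x.
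\end{equation}
So $\zeta_a$ normalizes $C_x$, and $\zeta_x$ normalizes $C_a$.

Since $x\in C_x\setminus C_a$, Lemma \ref{Ca}(3) gives $C_a\cap C_x=\{1\}$. Hence $\zeta_a$ fixes no non-trivial element of $C_x$, and $\zeta_x$ fixes no non-trivial element of $C_a$. By Lemma \ref{roots}(3), the map $\zeta_a$ inverts $C_x$ and $\zeta_x$ inverts $C_a$. In particular $x\perp a$.

We may now interchange $a$ and $x$ in (\ref{commute}). Thus $\eta_a$ commutes with $\zeta_x$, and so it normalizes $C_x$.
\end{proof}

\subsection{Related elements commute}

\begin{lemma}\label{normalizes}
If $a\perp x$, then $C_a$ normalizes $C_x$.
\end{lemma}

\begin{proof}
Put $\eta:=\eta_a$. By Lemma \ref{sym},
\begin{equation}\label{line}
v\eta\in C_v\quad\text{for every $v$ of order $p$ inverted by $\zeta_a$.}
\end{equation}
Moreover $\eta$ acts on the $\FF_p$-vector space $C_x$ with square $-1$. So $C_x$ is generated by eigenvectors of $\eta$. Let $y$ be one of them, say $y\eta=y^\varepsilon$ with $\varepsilon=\pm i$, and put
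\[A:=\langle\, y^u\mid u\in C_a\,\rangle.\]
It suffices to show that $A\subseteq C_x$.

We first prove that $A$ is abelian. Let $u\in C_a$. The element $y^u$ has order $p$ and is inverted by $\zeta_a$. As $\eta$ inverts $u$, we have
\begin{equation}\label{twist}
(y^u)\eta=\big(y^{u^{-1}}\big)^{\varepsilon}.
\end{equation}
By (\ref{line}), both $y^u$ and $y^{u^{-1}}$ belong to the abelian group $C_{y^u}$, so they commute. Given $u_1,u_2\in C_a$, choose $u\in C_a$ with $u^2=u_1u_2^{-1}$. Conjugating $y^u$ and $y^{u^{-1}}$ by $uu_2$, we see that $y^{u_1}$ and $y^{u_2}$ commute.

Thus $A$ is an elementary abelian $p$-group inverted by $\zeta_a$. By (\ref{twist}) it is $\eta$-invariant. Hence $A=A_+\times A_-$, where $A_\pm$ is the eigenspace of $\eta$ for the eigenvalue $\pm i$. There are two cases.

Suppose that one of the two eigenspaces is trivial. Then $\eta$ raises every element of $A$ to the power $\varepsilon$. By (\ref{twist}) we get $y^u=y^{u^{-1}}$ for all $u\in C_a$. So all squares in $C_a$, that is, all elements of $C_a$, centralize $y$. Hence $A=\langle y\rangle\subseteq C_x$.

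Suppose now that both eigenspaces are non-trivial. Choose any non-trivial $v_+\in A_+$ and $v_-\in A_-$, and put $v:=v_+v_-$. By (\ref{line}), the group $C_v$ contains both $v_+v_-$ and $v_+^iv_-^{-i}$. Hence it contains $v_+$ and $v_-$, and $C_{v_+}=C_v=C_{v_-}$ by Lemma \ref{Ca}(3). Since $v_+$ and $v_-$ were chosen independently, $C_w$ is the same group for all eigenvectors $w\in A$. This group is $C_y=C_x$. Therefore $A\subseteq C_x$.
\end{proof}

\begin{corollary}\label{perpcommute}
If $a\perp x$, then $ax=xa$.
\end{corollary}

\begin{proof}
By Lemmas \ref{sym} and \ref{normalizes}, the groups $C_a$ and $C_x$ normalize each other and intersect trivially.
\end{proof}

\subsection{Conclusion of the proof}

Suppose that $a\perp x$ and put $q:=a^{-1}\mu_x$. This element has order $p$. Since $\zeta_x$ commutes with $\mu_x$ and inverts $a$, we have
\[q\zeta_x=a\mu_x=q^{-1}.\]
Since $\mu_x\zeta_a=\zeta_a\mu_x\zeta_x$, we also have $q\zeta_a=q\zeta_x=q^{-1}$. So any two of $a$, $x$ and $q$ are related by $\perp$. By Corollary \ref{perpcommute} they commute pairwise.

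Put $v:=ax$, an element of order $p$. The automorphism $\zeta_q$ inverts $a$ and $x$, hence it inverts $v$. By Lemma \ref{sym}, the automorphism $\zeta_v$ inverts $q$. Formula (\ref{T}) gives
\begin{equation}\label{first}
a^{-1}\mu_v=x\,q\,a\,x=v\,x\,q.
\end{equation}
Applying $\zeta_q$ to both sides, we get $a\mu_v^{-1}=v^{-1}x^{-1}q$. Equivalently,
\[a^{-1}\mu_v^{-1}=v\,x\,q^{-1}.\]
Now we apply $\zeta_v=\mu_v^2$, which fixes $v$ and inverts $q$. We obtain
\begin{equation}\label{second}
a^{-1}\mu_v=v\cdot(x\zeta_v)\cdot q.
\end{equation}
Comparing (\ref{first}) and (\ref{second}), we see that $x\in C_v$. Then $a=vx^{-1}\in C_v$ too. By Lemma \ref{Ca}(3) we get $C_a=C_v=C_x$, against Lemma \ref{sym}. This proves Proposition \ref{A}. \qed

\section{Proof of Proposition \ref{B}}\label{proofB}

\subsection{An identity between two square roots}

Formula (\ref{T}) relates $\mu_b$ to $\mu_{yb}$. We can pass from $y^{-1}b$ to $yb$ either in one step or through $b$. Comparing the two ways, we get the following identity.

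\begin{lemma}\label{tworoots}
Let $y$ have order $p$, let $b\in U\setminus\langle y\rangle$ and put $r:=y^{-1}\mu_b$. Let $u$ and $v$ be the elements of $U$ such that
\[u^2=b^{-1}\,yr\,b^{-1},\qquad v^2=b\,ry\,b.\]
Then $v=y^{-1}(bu)\,y\,b$.
\end{lemma}

\begin{proof}
Formula (\ref{T}), applied to the pairs $(y,b)$ and $(y^{-1},b)$, gives
\[y^{-1}\mu_{yb}=b\,r\,y\,b=v^2,\qquad y\mu_{y^{-1}b}=b\,r^{-1}y^{-1}b=u^{-2}.\]
By Corollary \ref{orders}(4) and the uniqueness of square roots,
\[y^{-2}\mu_{yb}=v,\qquad y^{-2}\mu_{y^{-1}b}=u.\]
Formula (\ref{T}) for the pair $(y^2,y^{-1}b)$ now reads $v=y^{-1}b\cdot u\cdot yb$.
\end{proof}

\subsection{The action of $\mu_x$ on $\langle a\rangle$}

Let $a$ have order $p$ and let $x\in\Us$ be inverted by $\zeta_a$. Then $x\notin C_a$. Aiming at a contradiction, we assume that $\mu_x^4=1$. Put $q:=a^{-1}\mu_x$, an element of order $p$.

\begin{lemma}\label{preserves}
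We have $q\in C_a$, and $\mu_x^2$ fixes every element of $C_a$.
\end{lemma}

\begin{proof}
By (\ref{conj}) we have $\mu_x^{\zeta_a}=\mu_x^{-1}$ and $\mu_q=\mu_a^{\mu_x}$. Hence
\[\zeta_q=\mu_x^{-1}\zeta_a\mu_x=\zeta_a\mu_x^2.\]
As $\mu_x^4=1$, the map $\zeta_a$ commutes with $\mu_x^2$, and therefore with $\zeta_q$. So $\zeta_a$ normalizes $C_q$. By Proposition \ref{A} it inverts no non-trivial element of $C_q$. By Lemma \ref{roots}(3) it acts trivially on $C_q$. Thus $q\in C_a$ and $C_q=C_a$. Both $\zeta_a$ and $\zeta_q$ act trivially on this group, hence so does $\mu_x^2$.
\end{proof}

\subsection{Conclusion of the proof}

Let $t\in\{1,2\}$. Put $y:=a^t$ and $r:=y^{-1}\mu_x=q^{1/t}$. By Lemma \ref{preserves}, both $y$ and $r$ belong to $C_a$, and
\[y^{-1}\mu_x=r,\qquad r^{-1}\mu_x=y\mu_x^2=y.\]
Moreover $r\neq y$. Indeed, otherwise $y\mu_x=y^{-1}$, and Lemma \ref{inverted} would give $x=y^{\pm1}\in C_a$.

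We can apply Lemma \ref{tworoots} with $b=x$ twice, once as it stands and once with $y$ and $r$ interchanged. Since $yr=ry$, the elements $u$ and $v$ are the same both times. With $c:=xu$ we obtain
\[y^{-1}c\,y\,x=v=r^{-1}c\,r\,x.\]
So $c$ commutes with the non-trivial element $yr^{-1}$ of $C_a$. By Corollary \ref{centralizer} we have $c\in C_a$, and consequently $v=cx$. The equation $v^2=x\,ry\,x$ now becomes
\begin{equation}\label{last}
x^{-1}c\,x=ry\,c^{-1}.
\end{equation}
The right side of (\ref{last}) is fixed by $\zeta_a$, while the left side is mapped to $xcx^{-1}$. Hence $c$ commutes with $x^2$, and so with $x$. As $x\notin C_a$, Corollary \ref{centralizer} forces $c=1$. By (\ref{last}) we get $ry=1$.

We have shown that $q^{1/t}a^t=1$ for $t=1$ and for $t=2$. So $q=a^{-1}$ and $q=a^{-4}$, whence $a^3=1$. This is impossible, because $p\equiv1\pmod 4$. Proposition \ref{B} is proved, and with it Theorem \ref{main}. \qed

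\begin{remark}
The hypothesis $\mu_x^4=1$ has been used only once, in Lemma \ref{preserves}, to make the involutions $\zeta_a$ and $\zeta_q$ commute. I do not know if it can be dispensed with. If it can, then a single element of prime order $p\equiv1\pmod4$ forces $U$ to be abelian.
\end{remark}

\appendix

\section{Groups with unique square roots}

We collect here the standard facts on square roots that we have used. Let $W$ be a group in which every element has exactly one square root.

\begin{lemma}\label{roots}
The following hold.
\begin{itemize}
\item[(1)] An automorphism of $W$ that fixes $x^2$ also fixes $x$. In particular, an element that commutes with $x^2$ commutes with $x$. Fixed subgroups of automorphisms, and centralizers of elements, again have unique square roots.
\item[(2)] No non-trivial element of $W$ is conjugate to its inverse.
\item[(3)] Let $\zeta$ be an automorphism of $W$ with $\zeta^2=1$. Every $w\in W$ is a product $w=cx$ with $c\zeta=c$ and $x\zeta=x^{-1}$. Consequently, if $\zeta$ inverts only $1$, then $\zeta$ is trivial. If $\zeta$ fixes only $1$, then $\zeta$ inverts every element and $W$ is abelian.
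\end{itemize}
\end{lemma}

\begin{proof}
Claim (1) follows from the uniqueness of square roots.

For (2), let $x^g=x^{-1}$. Then $x$ commutes with $g^2$, hence with $g$. So $x^2=1$ and $x=1$.

For (3), note that $\zeta$ inverts $(w\zeta)^{-1}w$. Hence it inverts the square root $x$ of this element. With $c:=wx^{-1}$ we have
\[c\zeta=(w\zeta)\,x=(w\zeta)\,x^2x^{-1}=wx^{-1}=c.\]
The remaining claims follow at once.
\end{proof}

\end{document}
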